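\documentclass{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ab}{\mathbb A}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Fb}{\mathbb F}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Lb}{\overline{L}}
\DeclareMathOperator{\RD}{RD}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\title{Special points and resolvent degree for the finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

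\begin{document}

\begin{abstract}
Let $G$ be a finite simple group of Lie type of rank $\rho$ over $\Fb_q$, and let $N$ be the least dimension of a non-trivial complex projective representation of $G$. We prove that the resolvent degree satisfies $\RD(G)\le N-c\rho q^{c}$ for an absolute constant $c>0$. This is a power saving in bounded rank, and it implies that $N-\RD(G)\to\infty$ over all non-abelian finite simple groups. The geometric input is a criterion for the density of level $\ell$ points on an arbitrary intersection of hypersurfaces. We also show that a recently stated density criterion, phrased in terms of the ambient dimension, would force $\RD(n)=1$ for all $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The resolvent degree $\RD(n)$ of Brauer \cite{Bra75} and Arnold--Shimura \cite{AS76} is the least $\ell$ for which the roots of the general polynomial of degree $n$ are compositions of algebraic functions of at most $\ell$ variables. No example with $\RD(n)>1$ is known. In the other direction, Hamilton proved that $n-\RD(n)\to\infty$, and a long line of work has asked how quickly. Up to and including the paper of G\'omez-Gonz\'ales \cite{GG25}, the known rates were slower than $\log n$. Reichstein and Scavia \cite{RS26} then proved
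\begin{equation}\label{eqn:RS}
\RD(n)\le n-2-\lfloor\sqrt{n-2}\rfloor\qquad(n\ge5).
\end{equation}

Farb and Wolfson \cite{FW19} defined $\RD(G)$ for every finite group $G$, so that $\RD(n)=\RD(S_n)$. They bounded it in terms of the composition factors of $G$, and posed the problem of determining it for the finite simple groups \cite[Problem 3.5]{FW19}. For $G$ non-abelian simple, write $N(G)$ for the least dimension of a non-trivial irreducible complex projective representation. The basic estimate is $\RD(G)\le N(G)-1$. Since $N(A_n)=n-1$ for $n\ge8$, the analogue of Hamilton's theorem is the statement $N(G)-\RD(G)\to\infty$.

The sporadic groups are treated in \cite{GGSW24,GG25}. Among groups of Lie type, Baydoun and Delgado \cite{BD26} treat $\PSL_n(q)$, with savings at most logarithmic in $N(G)$; see their paper for earlier work on $\PSU_3(q)$. They also observe that \eqref{eqn:RS} does better for $\PSL_n(q)$ when $n\ge3$ or $q$ is even, apart from small cases, because these groups then have a permutation representation of degree close to $N(G)$. We know of no earlier bound with an unbounded saving for the remaining families. Our main result covers all of them.

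\begin{theorem}[Appears as Theorem \ref{thm:lie} and Corollary \ref{cor:simple}]\label{thm:A}
There is an absolute constant $c>0$ with the following properties.
\begin{enumerate}
\item[(a)] Every finite simple group $G$ of Lie type, of rank $\rho$ over $\Fb_q$, satisfies
\[\RD(G)\le N(G)-c\rho q^{c}.\]
In particular, $\RD(G)\le N(G)-c\,N(G)^{c/(40\rho)}$.
\item[(b)] Every non-abelian finite simple group $G$ satisfies $\RD(G)\le N(G)-c\log N(G)$.
\end{enumerate}
\end{theorem}

Where the invariants of $G$ are known more precisely, the same method gives more.

\begin{theorem}[Appears as Theorems \ref{thm:psl2} and \ref{thm:sp}]\label{thm:B}
Let $q$ be an odd prime power.
\begin{enumerate}
\item[(a)] If $q\ge10^4$, then $\RD(\PSL_2(q))\le\frac{q+1}{2}-\lfloor(12q)^{1/5}\rfloor$.
\item[(b)] If $g$ exceeds an absolute constant, then $\RD(\PSp_{2g}(q))\le\frac{q^g-1}{2}-q^{\sqrt g/4}$.
\end{enumerate}
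\end{theorem}

The best previous bound in case (a) is $\frac q2-\log_4q+O(1)$ \cite[Theorem 1.2]{BD26}.

\medskip
As in \cite{GGSW24,GG25}, we obtain these bounds by finding points over the level $\ell$ closure $K^{(\ell)}$ on twisted intersections of invariant hypersurfaces. We use the following criterion.

\begin{theorem}[Appears as Theorem \ref{thm:density} and Proposition \ref{prop:cone}]\label{thm:C}
Let $r,d,\ell\ge1$.
\begin{enumerate}
\item[(a)] If $\ell\ge r\binom{r+d}{d}$, then $K^{(\ell)}$-points are dense on every intersection of $r$ hypersurfaces of degree at most $d$, over every field $K\supseteq\Cb$ and in every ambient dimension.
\item[(b)] Suppose that, for a single $s\ge r$, the $K^{(\ell)}$-points are dense on every intersection of $r$ quadrics in $\Pb^s_K$, for every $K\supseteq\Cb$. Then $\ell\ge\RD(r+1)$.
\end{enumerate}
\end{theorem}

For fixed $d$, the level in (a) is polynomial in $r$, whereas the degree $d^r$ of the intersection is exponential. Part (b) shows that a large ambient dimension cannot replace a hypothesis on the level. In particular, the density assertion of \cite[Theorem 1.2]{GG25} would imply $\RD(n)=1$ for all $n$; see Remark \ref{rem:gap}. We do not use that assertion.

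The principle behind (a) is that a system of enormous degree has small resolvent degree if its coefficients involve few parameters. This principle is not ours. It underlies the use of moduli of hypersurfaces by Hilbert and Wolfson \cite{Wol20}, and it is the key step in \cite{RS26}. The proof of \eqref{eqn:RS}, however, depends on multiplication in an \'etale algebra, which a general representation lacks. We instead take many invariants of a single, very small degree. Uniform character bounds supply them, and Lemma \ref{lem:trdeg} converts their linear independence into algebraic independence. We then work on a general fibre of these invariants rather than on their common zero locus. This removes the hypothesis of \cite{GG25,BD26} that the product of the degrees be less than the minimal permutation degree of $G$, a hypothesis that limits the saving to a logarithm.

These results fall short of the central problems of the subject. We prove no lower bound on resolvent degree, we do not improve \eqref{eqn:RS}, and our savings are of lower order than $N(G)$.

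\medskip
Section \ref{sec:background} collects what we need about level $\ell$ closures. Section \ref{sec:points} proves Theorem \ref{thm:C}. Section \ref{sec:invariants} bounds $\RD(G)$ in terms of one Molien coefficient, and Section \ref{sec:lie} estimates that coefficient to prove Theorems \ref{thm:A} and \ref{thm:B}.

\section{Background}\label{sec:background}

All fields contain $\Cb$, transcendence degrees are taken over $\Cb$, and $\ell\ge1$ is an integer. Logarithms without a subscript are natural.

\subsection{Resolvent degree and level $\ell$ closures}

\begin{definition}
A finite extension $M/K$ has $\RD(M/K)\le\ell$ if $M$ embeds over $K$ in the top of a tower of finite extensions $K=K_0\subseteq\dots\subseteq K_m$, each step of which descends to a subfield of transcendence degree at most $\ell$. For a finite group $G$, we let $\RD(G)$ be the supremum of $\RD(M/K)$ over all $G$-Galois extensions. The \emph{level $\ell$ closure} $K^{(\ell)}\subseteq\overline K$ is the compositum of all finite $M/K$ with $\RD(M/K)\le\ell$. A field $L$ is \emph{closed at level $\ell$} if $L^{(\ell)}=L$.
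\end{definition}

The extension $K^{(\ell)}/K$ is Galois, the field $K^{(\ell)}$ is closed at level $\ell$, and a finite extension $M/K$ lies in $K^{(\ell)}$ exactly when $\RD(M/K)\le\ell$; see \cite[Section 6]{Rei25}. We use two consequences; compare \cite[Section 2]{RS26}.

\begin{enumerate}
\item[(C1)] Let $L$ be closed at level $\ell$, and let $F\subseteq L$ have $\trdeg F\le\ell$. Then every element of $\Lb$ that is algebraic over $F$ lies in $L$. In particular, $L^\times$ is divisible.
\item[(C2)] Suppose that every continuous homomorphism $\Gal(\Lb/L)\to G$ is trivial, for every $L$ closed at level $\ell$. Then $\RD(G)\le\ell$.
\end{enumerate}

\subsection{Twists}

Let $L$ be closed at level $\ell$. The next lemma is the use of the Merkurjev--Suslin theorem made in \cite{Rei25,GGSW24}.

\begin{lemma}\label{lem:lift}
Let $\Gamma\to G$ be a central extension of finite groups. Every continuous homomorphism $\xi\colon\Gal(\Lb/L)\to G$ lifts to a continuous homomorphism $\tilde\xi\colon\Gal(\Lb/L)\to\Gamma$.
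\end{lemma}

\begin{proof}
The obstruction lies in $H^2(L,A)$, where the kernel $A$ is a product of groups $\mu_m$. By \cite{MS83} we have $H^2(L,\mu_m)\cong K_2(L)/m$. This group vanishes because $L^\times$ is divisible.
\end{proof}

Given $\tilde\xi$ and a complex representation $V$ of $\Gamma$, put
\[V_\xi=\{y\in V\otimes_\Cb\Lb\mid\sigma(y)=\tilde\xi(\sigma)^{-1}y\text{ for all }\sigma\in\Gal(\Lb/L)\}.\]
By Galois descent, $V_\xi$ is an $L$-vector space with $V_\xi\otimes_L\Lb=V\otimes_\Cb\Lb$. If $f\in\Cb[V]^\Gamma$ and $y\in V_\xi$, then $\sigma(f(y))=f(\sigma(y))=f(y)$. Since $L$ is infinite, it follows that $f$ has coefficients in $L$ with respect to any basis of $V_\xi$.

\section{Special points via linear sections}\label{sec:points}

\subsection{A criterion for density}

\begin{theorem}\label{thm:density}
Let $L$ be closed at level $\ell$, and let $X\subseteq\Pb^s_L$ be cut out by forms $h_1,\dots,h_r$ of degree at most $d$. If $\ell\ge r\binom{r+d}{d}$, then $X(L)$ is Zariski dense in $X_{\Lb}$.
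\end{theorem}

\begin{proof}
Let $O$ be a non-empty open subset of $X_{\Lb}$, with its reduced structure. After shrinking, we may assume that $O$ is smooth and meets only one irreducible component of $X_{\Lb}$. By Krull's theorem, its codimension $e$ in $\Pb^s$ is at most $r$.

A general $e$-plane meets $O$ transversally in a non-empty finite set. The $L$-points of the Grassmannian are dense, so we may choose such a plane $\Lambda$ defined over $L$. Any $y\in O\cap\Lambda$ is then an isolated point of $(X\cap\Lambda)_{\Lb}$.

Fix an identification $\Lambda\cong\Pb^e_L$. Each restriction $h_i|_\Lambda$ has at most $\binom{e+d}{d}\le\binom{r+d}{d}$ coefficients. Together these coefficients generate a field $F\subseteq L$ with $\trdeg F\le\ell$. The scheme $X\cap\Lambda$ is defined over $F$, so the affine coordinates of its isolated points are algebraic over $F$. By (C1), the point $y$ lies in $\Lambda(L)$.
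\end{proof}

Taking $L=K^{(\ell)}$ gives Theorem \ref{thm:C}(a). The same criterion applies to linear subspaces.

\begin{corollary}\label{cor:planes}
Let $X\subseteq\Pb^s_K$ be an intersection of $m_i$ hypersurfaces of degree $i$, for $1\le i\le d$, and put $R=\sum_im_i\binom{j+i}{i}$. If $\ell\ge R\binom{R+d}{d}$, then $K^{(\ell)}$-points are dense in the variety of $j$-planes on $X$.
\end{corollary}

\begin{proof}
In each standard affine chart of the Grassmannian, this variety is defined by $R$ polynomials of degree at most $d$. Homogenize them and apply Theorem \ref{thm:density}.
\end{proof}

\subsection{The role of the ambient dimension}

\begin{proposition}\label{prop:cone}
Let $s\ge r\ge1$, and let $f=t^{r+1}+a_1t^r+\dots+a_{r+1}\in K[t]$. There is an intersection $X\subseteq\Pb^s_K$ of $r$ quadrics such that, for any extension $L/K$, the density of $X(L)$ in $X$ implies that $f$ has a root in $L$. Consequently, Theorem \ref{thm:C}(b) holds.
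\end{proposition}

\begin{proof}
In coordinates $x_0,\dots,x_s$, define $X$ by
\[x_0x_{i+1}=x_1x_i\quad(1\le i\le r-1),\qquad x_1x_r+x_0(a_1x_r+a_2x_{r-1}+\dots+a_{r+1}x_0)=0.\]
On the chart $x_0=1$, these equations say that $x_i=x_1^i$ for $i\le r$ and that $f(x_1)=0$. Thus $X\cap\{x_0\ne0\}$ is a non-empty open subset of $X$, and any $L$-point of it gives a root of $f$ in $L$.

Now let $f$ be the general polynomial of degree $r+1$. It is irreducible and $K^{(\ell)}/K$ is Galois. So if $f$ has one root in $K^{(\ell)}$, then it splits there, and $\RD(r+1)\le\ell$.
\end{proof}

\begin{remark}\label{rem:gap}
For quadrics, \cite[Theorem 1.2]{GG25} asserts that $K^{(1)}$-points are dense on every intersection of $r$ quadrics in $\Pb^s$, once $s$ is large in terms of $r$. By Proposition \ref{prop:cone}, this would give $\RD(n)=1$ for every $n$. The analogous assertion for the solvable closure is false: take $r=4$ and a quintic with Galois group $S_5$.

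The gap lies in the lemma ``Obliteration via linear subspaces'' of \cite{GG25}. Its proof controls only those components of an incidence variety that dominate a component of the variety of planes. Our example concerns density alone, and says nothing against the existence of special points in large ambient dimension. Corollary \ref{cor:planes} is one substitute for the density assertion. Another is to assume that the defining forms have high strength, as in \cite{BDS24,Lam25}.
\end{remark}

\section{Bounds on $\RD(G)$ via invariant theory}\label{sec:invariants}

Write $\Cb[V]_d$ for the space of forms of degree $d\ge1$ on a vector space $V$.

\begin{lemma}\label{lem:trdeg}
Let $A\subseteq\Cb[V]_d$ be a subspace with $\dim A>\binom{r+d-1}{d}$, where $r\ge0$. Then $A$ contains $r+1$ algebraically independent forms.
\end{lemma}

\begin{proof}
Let $\Phi\colon V\to A^*$ be the evaluation map, let $Y$ be the closure of its image, and put $t=\dim Y\ge1$. Any basis of $A$ contains $t$ algebraically independent forms, so it suffices to show that $t>r$.

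At a general point $v$, the differential $D_v\Phi$ has rank $t$, and Euler's identity gives $D_v\Phi(v)=d\,\Phi(v)\ne0$. Hence $v$ lies in a $t$-dimensional linear subspace $W$ on which $D_v\Phi$ is injective. It follows that $\Phi(W)$ is dense in the irreducible variety $Y$. A form in $A$ is the composite of $\Phi$ with a linear function on $A^*$. So if it vanishes on $W$, then it vanishes on $V$. Therefore $\dim A\le\dim\Cb[W]_d=\binom{t+d-1}{d}$, which forces $t>r$.
\end{proof}

For the rest of this section, $\Gamma\to G$ is a central extension of finite groups and $V$ is a representation of $\Gamma$ of dimension $D\ge2$. We assume that the kernel acts by scalars and that $G$ acts faithfully on $\Pb(V)$. Put $M_d=\dim\Cb[V]_d^\Gamma$.

\begin{theorem}\label{thm:molien}
If $r\ge0$ and $M_d>\binom{r+d-1}{d}$, then
\[\RD(G)\le\max\left\{D-1-r,\ r\binom{r+d}{d}\right\}.\]
\end{theorem}

\begin{proof}
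Call the maximum $\ell$, and note that $\ell\ge1$. By Lemma \ref{lem:trdeg}, there are algebraically independent forms $f_0,\dots,f_r\in\Cb[V]_d^\Gamma$. The $G$-invariant rational map
\[\varphi=(f_1/f_0,\dots,f_r/f_0)\colon\Pb(V)\dashrightarrow\Ab^r\]
is then dominant. Let $U\subseteq\Pb(V)$ be the open set where $f_0\ne0$, where $\varphi$ is smooth, and where $G$ acts freely. It is $G$-stable, and it is non-empty by generic smoothness and faithfulness. Choose a complex point $(b_1,\dots,b_r)\in\varphi(U)$, and let $Z\subseteq U$ be the fibre over it. Then $Z$ is a non-empty quasi-projective scheme over $\Cb$, smooth of dimension $D-1-r$, with a free action of $G$. It need not be irreducible.

Let $L$ be closed at level $\ell$, and let $\xi\colon\Gal(\Lb/L)\to G$ be a continuous homomorphism. By (C2), it suffices to show that $\xi$ is trivial. Lift $\xi$ by Lemma \ref{lem:lift}, and form the twist $V_\xi$. The $r$ forms $f_i-b_if_0$ define a closed subscheme $X\subseteq\Pb(V_\xi)\cong\Pb^{D-1}_L$, and $Z_{\Lb}=X_{\Lb}\cap U_{\Lb}$ is open in $X_{\Lb}$. By Theorem \ref{thm:density}, some point of $X(L)$ lies in $Z(\Lb)$. In other words, there is a point $z\in Z(\Lb)$ with
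\begin{equation}\label{eqn:twist}
\sigma(z)=\xi(\sigma)^{-1}z\qquad\text{for all }\sigma\in\Gal(\Lb/L),
\end{equation}
where $\sigma$ acts on coordinates taken in a complex basis of $V$.

By \eqref{eqn:twist}, the image of $z$ in $Z/G$ is Galois-invariant, so it is an $L$-point. Its affine coordinates generate a field $F\subseteq L$ with $\trdeg F\le\dim Z\le\ell$. The map $Z\to Z/G$ is finite, so the affine coordinates of $z$ are algebraic over $F$. By (C1) they lie in $L$, and hence $\sigma(z)=z$ for all $\sigma$. Since $G$ acts freely on $Z$, equation \eqref{eqn:twist} now shows that $\xi$ is trivial.
\end{proof}

Invariants exist in some positive degree, so the case $r=0$ recovers $\RD(G)\le D-1$. We will mostly use the following form of the theorem.

\begin{corollary}\label{cor:numerical}
If $d!\,M_d\ge(r+d)^d$ and $(r+1)\binom{r+d}{d}\le D$, then $\RD(G)\le D-1-r$.
\end{corollary}

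\begin{proof}
We have $d!\binom{r+d-1}{d}<(r+d)^d$, so Theorem \ref{thm:molien} applies. Since $\binom{r+d}{d}\ge r+1$, the second hypothesis gives $r\binom{r+d}{d}\le D-1-r$.
\end{proof}

\section{Bounds on $\RD(G)$ for groups of Lie type}\label{sec:lie}

\subsection{Known estimates}\label{subsec:known}

Let $G$ be a finite simple group of Lie type. We write $\rho$ for the rank of the ambient simple algebraic group, and $q$ for the parameter in the usual notation, as in $\PSU_n(q)$ or ${}^2B_2(q)$. Let $N=N(G)$, and let $\Gamma$ be the Schur cover of $G$. For all but finitely many $G$, the following statements hold.

\begin{enumerate}
\item[(L1)] The group $\Gamma$ is the corresponding finite group of simply connected type. The standard order formulas give $|Z(\Gamma)|\le4\rho$ and $|\Gamma|\le q^{5\rho^2}$.
\item[(L2)] We have $q^{\rho/2}\le N\le q^{40\rho}$. The lower bound follows from Landazuri--Seitz \cite{LS74}. For the upper bound, use the permutation action on the projective space of the natural module if $G$ is classical. If $G$ is exceptional, use $N\le|G|$ and $\rho\le8$.
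\item[(L3)] The group $G$ has at most $q^{6\rho}$ conjugacy classes. This is a weak form of a theorem of Liebeck--Pyber \cite{LP97}.
\item[(L4)] (Larsen--Tiep \cite[Theorem A]{LT24}.) There is an absolute constant $\gamma\in(0,1]$ such that every irreducible character $\chi$ of $\Gamma$ and every $x\in\Gamma$ satisfy
\[|\chi(x)|\le\chi(1)^{1-\gamma\log|x^\Gamma|/\log|\Gamma|}.\]
\end{enumerate}

From (L1)--(L3) we obtain
\begin{equation}\label{eqn:sizes}
|\Gamma|\le N^{10\rho}\qquad\text{and}\qquad\#\{\text{conjugacy classes of }G\}\le N^{12}.
\end{equation}
Every non-trivial conjugacy class of $G$ has more than $N$ elements, because the permutation representation on it has a non-trivial irreducible constituent.

\subsection{Invariants of small degree}

We average characters of symmetric powers. Character ratios were used in a similar way by Tiep \cite{Tie16} to produce semi-invariants of low degree.

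\begin{lemma}\label{lem:sym}
Let $x\in\GL(V)$ have finite order, where $\dim V=N\ge\max\{4,d^4\}$. Put $\eta=\max\{|\operatorname{tr}x|/N,\ N^{-1/4}\}$. Then the trace $h_d(x)$ of $x$ on $\Cb[V]_d$ satisfies
\[|h_d(x)|\le e^2\sqrt d\;\eta^d\,\frac{N^d}{d!}.\]
\end{lemma}

\begin{proof}
For $|u|<1$ we have $\sum_kh_k(x)u^k=\exp\bigl(\sum_{k\ge1}\operatorname{tr}(x^{-k})u^k/k\bigr)$. On a circle $|u|=\tau\le\frac12$, the right side has absolute value at most $\exp(\eta N\tau+N\tau^2)$. Take $\tau=d/(\eta N)$. Then $\tau\le N^{-1/2}\le\frac12$, and $\eta N\tau=d$, and $N\tau^2\le d^2/\sqrt N\le1$. Cauchy's estimate gives
\[|h_d(x)|\le(\eta N/d)^d\,e^{d+1}.\]
The lemma follows from the inequality $d!\le e\sqrt d\,(d/e)^d$.
\end{proof}

Put $A=140/\gamma+4$, an absolute constant. Let $V$ be a non-trivial irreducible representation of $\Gamma$ of dimension $N$, with character $\chi$.

\begin{proposition}\label{prop:count}
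For all but finitely many $G$, there is a degree $d\le A\rho$ such that $d\le N^{1/4}$ and
\[d!\,M_d\ge N^{3d/4}.\]
\end{proposition}

\begin{proof}
Let $d$ be the least multiple of $|Z(\Gamma)|$ with $d\ge140\rho/\gamma$. Then $140\rho\le d\le A\rho$ by (L1). Only finitely many pairs $(\rho,q)$ satisfy $q^{\rho/2}<(A\rho)^4$. By (L2), we may therefore assume that $N\ge d^4$.

The centre of $\Gamma$ acts trivially on $\Cb[V]_d$, so $h_d$ is a character of $G$. For $x\in G$, choose a lift $\tilde x\in\Gamma$ and put $\varepsilon_x=|\chi(\tilde x)|/N$. The class of $\tilde x$ in $\Gamma$ is at least as large as the class $x^G$. Hence (L4) and \eqref{eqn:sizes} give
\[\varepsilon_x\le|x^G|^{-\gamma\log N/\log|\Gamma|}\le|x^G|^{-\gamma/(10\rho)},\qquad\text{so that}\qquad\varepsilon_x^d\le|x^G|^{-14}.\]
Summing over the non-trivial conjugacy classes $C$ of $G$, we find
\[\sum_{x\ne1}\varepsilon_x^d\le\sum_C|C|^{-13}\le N^{12}N^{-13}=N^{-1}.\]
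We also have $|G|\,N^{-d/4}\le N^{10\rho-35\rho}\le N^{-1}$. Since $h_d(1)\ge N^d/d!$, Lemma \ref{lem:sym} yields
\[M_d=\frac1{|G|}\sum_{x\in G}h_d(x)\ge\frac{N^d}{d!\,|G|}\left(1-\frac{2e^2\sqrt d}{N}\right)\ge\frac{N^d}{2\,d!\,|G|}.\]
The last step uses $N\ge d^4$ and $d\ge140$. Finally, $2|G|\le N^{10\rho+1}\le N^{d/4}$.
\end{proof}

\subsection{New bounds}

\begin{theorem}\label{thm:lie}
There is an absolute constant $c>0$ such that $\RD(G)\le N-c\rho q^c$ for every finite simple group $G$ of Lie type.
\end{theorem}

\begin{proof}
We always have $\RD(G)\le N-1$. By decreasing $c$, we may therefore ignore finitely many groups, and take $d$ as in Proposition \ref{prop:count}. Put
\[\theta=\frac1{8A},\qquad r=\left\lfloor\frac\rho8\,(q^\theta-1)\log q\right\rfloor.\]
For $0<p<1$, the binomial theorem gives $\binom{r+d}{d}p^d(1-p)^r\le1$. Take $p=q^{-\theta}$, so that $-\log(1-p)\le1/(q^\theta-1)$. Then
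\[\log\binom{r+d}{d}\le\theta d\log q+\frac{r}{q^\theta-1}\le\frac\rho4\log q\le\frac12\log N.\]
Thus $r+1\le\binom{r+d}{d}\le N^{1/2}$, and so $(r+1)\binom{r+d}{d}\le N$. Moreover $r+d\le N^{1/2}+N^{1/4}\le N^{3/4}$, so Proposition \ref{prop:count} gives $d!\,M_d\ge(r+d)^d$.

The action of the simple group $G$ on $\Pb(V)$ is non-trivial, hence faithful. Corollary \ref{cor:numerical} now gives
\[\RD(G)\le N-1-r\le N-\frac\rho8\,(q^\theta-1)\log q\le N-\frac{(1-2^{-\theta})\log2}{8}\,\rho\,q^\theta.\]
This proves the theorem for any sufficiently small $c\le\theta$.
\end{proof}

The second inequality in Theorem \ref{thm:A}(a) follows from (L2), after decreasing $c$ to account for finitely many groups.

\begin{corollary}\label{cor:simple}
There is an absolute constant $c'>0$ such that $\RD(G)\le N(G)-c'\log N(G)$ for every non-abelian finite simple group $G$.
\end{corollary}

\begin{proof}
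As before, we may ignore finitely many groups. By the classification of finite simple groups, we may then assume that $G$ is alternating of degree $n\ge8$ or of Lie type. In the first case, $N(A_n)=n-1$ and $\RD(A_n)\le\RD(n)$ by \cite[Lemma 3.13]{FW19}, so \eqref{eqn:RS} suffices. In the second case, (L2) gives
\[c\rho q^c\ge c^2\rho\log q\ge\frac{c^2}{40}\log N,\]
and Theorem \ref{thm:lie} applies.
\end{proof}

\subsection{Two explicit families}

For $\PSL_2(q)$, quartic invariants are enough.

\begin{theorem}\label{thm:psl2}
If $q\ge10^4$ is an odd prime power, then $\RD(\PSL_2(q))\le\frac{q+1}{2}-\lfloor(12q)^{1/5}\rfloor$.
\end{theorem}

\begin{proof}
Let $V$ be an irreducible representation of $\SL_2(q)$ of dimension $D=(q-1)/2$. Baydoun and Delgado compute its quartic Molien coefficient, and show in particular that $M_4\ge\lfloor q/24\rfloor$ for odd $q\ge11$ \cite[Proposition 4.2]{BD26}. Put $u=\lfloor(12q)^{1/5}\rfloor\ge10$ and $r=u-2$.

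We first claim that
\[24\binom{r+3}{4}+24=(u+1)u(u-1)(u-2)+24\le q.\]
For $u=10$, the left side is $7944<10^4$. For $u=11$, it is $11904<11^5/12\le q$. For $u\ge12$, it is at most $u^4\le u^5/12\le q$. Hence $M_4>\binom{r+3}{4}$.

Next,
\[24\left(r\binom{r+4}{4}+r+1\right)=u^5-5u^3+28u-24\le12q-12=24D.\]
So the maximum in Theorem \ref{thm:molien} equals $D-1-r=\frac{q+1}{2}-u$.
\end{proof}

For symplectic groups of large rank, there are many invariants of degree far below the rank. They are the weight enumerators of self-dual codes, whose invariance goes back to Gleason; see \cite{NRS06} for the general theory. We include the short verification that we need.

\begin{theorem}\label{thm:sp}
There is an absolute constant $g_0$ such that, for all odd prime powers $q$ and all $g\ge g_0$,
\[\RD(\PSp_{2g}(q))\le\frac{q^g-1}{2}-q^{\sqrt g/4}.\]
\end{theorem}

\begin{proof}
Fix a non-trivial additive character $\psi$ of $\Fb_q$. The Weil representation of $\Sp_{2g}(q)$ acts on functions $y\colon\Fb_q^g\to\Cb$; see \cite{Ger77}. Its image is generated by operators sending $y$ to
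\[x\mapsto\pm y(Tx),\qquad x\mapsto\psi(x^{\mathsf T}Bx)\,y(x),\qquad x\mapsto\zeta q^{-g/2}\sum_z\psi(x\cdot z)\,y(z),\]
where $T$ is invertible, $B$ is symmetric, and $\zeta^4=1$. The even functions form an irreducible subrepresentation $V$ of dimension $D=(q^g+1)/2$.

Let $d$ be the least multiple of $4$ with $d\ge3\sqrt g$. We take $g$ large enough that $d\le2g$. A \emph{self-dual code} is a subspace $C\subseteq\Fb_q^d$ with $C=C^\perp$ for the standard dot product. Since $4\mid d$, the dot product is a split form, and the number of self-dual codes is
\[2\prod_{i=1}^{d/2-1}(q^i+1)\ge q^{d(d-2)/8}.\]
For each of them, define
\[F_C(y)=\sum_X\ \prod_{i=1}^dy(X_i).\]
Here $X$ runs over the $g\times d$ matrices whose rows lie in $C$, and $X_i$ is the $i$th column of $X$.

The form $F_C$ is invariant under each of the three kinds of operator, and the scalars $\pm1$ and $\zeta$ cancel because $4\mid d$. For the first kind, $X\mapsto TX$ permutes the matrices in the sum. For the second, $XX^{\mathsf T}=0$. For the third, $\sum_X\psi(\operatorname{tr}XX'^{\mathsf T})$ equals $q^{gd/2}$ if the rows of $X'$ lie in $C^\perp=C$, and vanishes otherwise.

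Now restrict to $V$, with coordinates $y(x)=y(-x)$. Each $F_C$ has non-negative coefficients in these coordinates. Since $g\ge d/2$, there is a matrix $X$ with row space exactly $C$. Suppose that the monomial $\prod_iy(X_i)$ also occurs in $F_{C'}$. Then $XS$ has rows in $C'$ for some signed permutation matrix $S$, and comparing dimensions gives $C'=CS$. So codes that are inequivalent under signed permutations give linearly independent invariants. Therefore
\[d!\,M_d\ge2^{-d}q^{d(d-2)/8}=\left(\tfrac12q^{(d-2)/8}\right)^d.\]

Put $r=\lceil q^{\sqrt g/4}\rceil$. For $g$ sufficiently large, uniformly in $q\ge3$, we have $d\le r$ and
\[r+d\le4q^{\sqrt g/4}\le\tfrac12q^{(3\sqrt g-2)/8}\le\tfrac12q^{(d-2)/8}.\]
For such $g$ we also have
\[(r+1)\binom{r+d}{d}\le(2r)^{d+1}\le q^{(\sqrt g/4+2)(3\sqrt g+5)}\le q^{g-1}\le D.\]
Both hypotheses of Corollary \ref{cor:numerical} hold, so $\RD(\PSp_{2g}(q))\le D-1-r$.
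\end{proof}

\end{document}
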